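\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remintr}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\bfc}{\mathbf c}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sol}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DB}{\bar\partial}
\newcommand{\hW}{\hat W}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Non-fillability of overtwisted contact manifolds without gluing}
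\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Schmaltz--Suhr--Zehmisch that
overtwisted contact manifolds have no weak symplectic fillings, including
its extensions to bordered Legendrian open books and to the strong Weinstein
conjecture. Sphere bubbles are removed by an explicit multivalued
perturbation. The proof rests on the Sard--Smale theorem and Gromov
compactness. It uses no polyfolds, Kuranishi charts, Donaldson divisors or
gluing.
\end{abstract}

\subjclass[2020]{53D35; 53D45, 57R17, 37J55}

\maketitle


\section{Introduction}

Eliashberg \cite{eli89} divided the contact structures on $3$-manifolds into
tight and overtwisted ones, and Borman--Eliashberg--Murphy \cite{bem15}
carried this distinction to all dimensions. In dimension $3$, filling by
holomorphic discs shows that overtwisted contact manifolds have no weak
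fillings, see \cite{gro85,eli90}. Niederkr\"uger \cite{nie06} and
Massot--Niederkr\"uger--Wendl \cite{mnw13} extended the argument to
semi-positive fillings of any dimension. Semi-positivity serves to rule out
multiply covered sphere bubbles of negative Chern number.
Schmaltz--Suhr--Zehmisch \cite{ssz25} removed this hypothesis by means of
polyfolds. The purpose of this paper is to do so with the classical tools.

Let $(M,\xi=\ker\alpha)$ be a closed co-oriented contact manifold of
dimension $2n-1\geq3$. Suppose that $M$ lies in the oriented boundary of a
compact symplectic manifold $(W,\Omega)$, and put $\omega=\Omega|_{TM}$. The
{\bf weak-filling condition} asks that
\[
\alpha\wedge(f\rmd\alpha+\omega)^{n-1}>0
\quad\text{for all functions }f\geq0\,.
\]
If it holds and $M=\partial W$, then $(W,\Omega)$ is a {\bf weak symplectic
filling}. A contact manifold is {\bf tight} if it is not overtwisted in the
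sense of \cite{bem15}. A {\bf null-homologous Reeb link} is a non-empty
finite collection of periodic Reeb orbits, possibly multiply covered, whose
classes sum to zero in $H_1(M;\Z)$. The {\bf strong Weinstein conjecture}
\cite{ach05} predicts one for every contact form. The remaining terms are
explained in Section \ref{sec:cob}.

We reprove the following results of \cite{ssz25}.

\begin{thmintr}
\label{thm:tight}
A contact manifold with a weak symplectic filling is tight.
\end{thmintr}

\begin{thmintr}
\label{thm:blob}
If a contact manifold contains a small bordered Legendrian open book $N$ with
$w_2(TN^*)=0$, then it has no weak symplectic filling.
\end{thmintr}

\begin{thmintr}
\label{thm:weinstein}
If the positive boundary of a directed symplectic cobordism is overtwisted,
or contains an open book as in Theorem \ref{thm:blob}, then the concave
boundary satisfies the strong Weinstein conjecture.
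\end{thmintr}

All three follow from Theorem \ref{thm:main}, the general cobordism theorem of
\cite{ssz25}, which we prove in full. The applications to Giroux domains in
\cite{ssz25} are special cases of Theorems \ref{thm:blob} and
\ref{thm:weinstein}, as explained there.

The proof begins in the usual way. Holomorphic discs with boundary on $N$ and
one boundary point on a given arc form a $1$-dimensional moduli space with a
single end at the binding. This is absurd once bubbling is excluded.

Now a sphere bubble is a map on $\C$, well defined up to the affine group $G$.
We fix finitely many pieces of holomorphic spheres as \emph{templates}, and
call $A\in G$ a \emph{frame} of a map $u$ if $u\circ A$ is a locally best
$L^2$-fit to a template. The number of frames is bounded by the energy, and
every relevant holomorphic sphere has one. We give the frames distinct
\emph{colours}. For each frame we add an inhomogeneous term to the
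Cauchy--Riemann equation, chosen according to the colour. This has three
consequences.
\begin{itemize}
\item The equation is $G$-equivariant, and $L^2$-fits do not notice smaller
bubbles. So each bubble solves the same equation by itself.
\item Distinct colours break the symmetry of a multiple cover. So generically
all bubble trees are regular, and an index count shows that there are none.
\item After averaging over the colourings, Stokes' theorem holds on the space
of solutions.
\end{itemize}
We never describe a neighbourhood of a nodal curve, which is why no gluing is
needed.

\begin{remintr}
The geometric set-up is that of \cite{nie06,mnw13,nie14}, and its use for the
Weinstein conjecture goes back to \cite{hof93,ah09,nr11}. The normalisation of
the discs and the concluding use of Stokes' theorem are as in \cite{ssz25}.
Multivalued perturbations with rational weights come from
\cite{fo99,lt98}, see also \cite{sal99}. Excluding nodal curves stratum by
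stratum, with domain-dependent perturbations, is the method of
\cite{rt95,ms04}. Cieliebak--Mohnke \cite{cm07} made it work beyond the
semi-positive case by marking the intersections with a Donaldson divisor. Our
frames take the place of these marked points, and of the local transversal
constraints in \cite{fo99,hwz17}. The frames and their colouring appear to be
new.

Another route to Theorem \ref{thm:tight}, through Pardon's contact homology
\cite{par19}, is outlined in \cite{ssz25}. One could also replace polyfolds by
global Kuranishi charts, see \cite{ams21,hh26}. Both theories are built on
gluing.
\end{remintr}


\section{Legendrian open books and cobordisms}
\label{sec:cob}

\subsection{Local models}
\label{subsec:models}

A {\bf bordered Legendrian open book} in $(M,\xi)$ is a compact connected
$n$-dimensional submanifold $N$ with $\partial N\neq\emptyset$, together with
a non-empty closed submanifold $B\subset\Int N$ of codimension $2$ and a
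fibration $\vartheta\colon N\setminus B\to S^1$, such that the following
holds, see \cite{mnw13}. On a neighbourhood $B\times D^2$ of the {\bf binding}
$B$ the map $\vartheta$ is the angular coordinate. Its fibres, the
{\bf pages}, are Legendrian and transverse to $\partial N$. Finally,
$T_xN\subset\xi_x$ exactly for $x\in B\cup\partial N$. We call $N$ {\bf small}
if it lies in a ball, and write $N^*=N\setminus(B\cup\partial N)$.

After reflecting $S^1$ if necessary,
\begin{equation}
\label{eq:g}
\alpha|_{TN^*}=g\,\rmd\vartheta
\quad\text{with $g$ positive and bounded.}
\end{equation}
The pages are connected, because $N\setminus B$ is connected and a meridian of
$B$ has degree one under $\vartheta$. So we can fix an embedded arc
$\gamma\colon[0,1]\to N$ from $B$ to $\partial N$ that is radial near $B$ and
satisfies $\gamma\big((0,1)\big)\subset N^*\cap\vartheta^{-1}(1)$.

Let $V=(\C\times T^*B)\sqcup T^*\partial N$, with the Liouville form
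$\lambda_V$ given by $\frac12(x\rmd y-y\rmd x)$ on $\C$ and by the canonical
forms on the cotangent bundles. By \cite[Proposition 4]{nie06} and
\cite[Lemma 4.6]{mnw13}, a neighbourhood of $B\cup\partial N$ in $M$ is
contactomorphic to a neighbourhood of the zero sections in
\[
\big(\R\times V,\ \ker(\rmd t+\lambda_V)\big)\,,
\]
in such a way that $N$ lies in $\{t=0\}$. Near the binding, $N$ becomes
$\{0\}\times\C\times B$ and $\vartheta$ the argument on $\C$. Metrics on $B$
and $\partial N$ induce a $\rmd\lambda_V$-compatible almost complex structure
$J_V$, equal to $\rmi\oplus J_{T^*B}$ on the first part of $V$, with
\[
\lambda_V=-\rmd\Psi\circ J_V\,,\qquad
\Psi=\tfrac14|z|^2+\tfrac12|p|^2
\quad\text{resp.}\quad
\Psi=\tfrac12|p|^2\,,
\]
see \cite[Appendix B]{nie06}.

\subsection{The cobordism theorem}

A {\bf directed symplectic cobordism} is a compact connected symplectic
manifold $(W^{2n},\Omega)$ with oriented boundary $M_+\sqcup(-M_-)$. Here
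$(M_+,\xi_+)$ satisfies the weak-filling condition, and $(M_-,\xi_-)$ is
concave, that is, $\Omega|_{TM_-}=\rmd\alpha_-$ for a positive contact form
$\alpha_-$. It is {\bf semi-positive} if no spherical class has positive area
and $3-n\leq c_1<0$.

\begin{thm}
\label{thm:main}
Let $(W,\Omega)$ be a directed symplectic cobordism, and let $N\subset M_+$ be
a bordered Legendrian open book on which $\Omega$ is exact. Assume that
\begin{enumerate}
\item[(i)] $(W,\Omega)$ is semi-positive, or
\item[(ii)] $w_2(TN^*)$ is the restriction of a class in $H^2(W;\Z_2)$.
\end{enumerate}
Then $M_-\neq\emptyset$, and every contact form defining $\xi_-$ has a
null-homologous Reeb link.
\end{thm}

Condition (ii) contains both alternatives of the corresponding condition in
\cite[Section 5.1]{ssz25}; we do not need $N^*$ to be orientable. Case (i) is
the classical one, and we return to it in Section \ref{subsec:semipos}.

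\begin{proof}[{\bf Proof of Theorems \ref{thm:tight}, \ref{thm:blob} and
\ref{thm:weinstein}}]
A small open book with $w_2(TN^*)=0$ satisfies the exactness assumption and
(ii). By \cite[Section 10]{bem15}, a ball around an overtwisted disc contains
a plastikstufe with core $T^{n-2}$. This is a bordered Legendrian open book
$N\cong D^2\times T^{n-2}$, so it is parallelisable. Each component of a weak
filling is a directed cobordism with $M_-=\emptyset$.
\end{proof}

\emph{From now on we assume that the conclusion of Theorem \ref{thm:main}
fails.}

\subsection{The completion}

Attach the {\bf negative end}
$\big((-\infty,0]\times M_-,\rmd(\rme^s\alpha_-)\big)$ to $W$. Every contact
form for $\xi_-$ is induced, up to a constant factor, on a graph in this end.
So we may assume that $M_-$ is empty or that $\alpha_-$ itself has no
null-homologous Reeb link.

Choose a contact form $\alpha$ for $\xi_+$ that equals $\rmd t+\lambda_V$ near
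$B\cup\partial N$. By the weak-filling condition, $\rmd(s\alpha)+\omega$ is
symplectic on $[0,\infty)\times M_+$. By the neighbourhood theorem for
hypersurfaces it extends $\Omega$ to
\[
\hW=\big((-\infty,0]\times M_-\big)\cup W\cup\big([0,\infty)\times M_+\big)\,.
\]
An almost complex structure on an end is {\bf cylindrical} if it is
$s$-invariant, sends $\partial_s$ to the Reeb field, and restricts to a
compatible complex structure on the contact distribution. Choose such a $J$ on
the positive end, lifting $J_V$ near $B\cup\partial N$.

We deform $\Omega$ as in \cite{mnw13}, cf.\ \cite[Proposition II.1.14]{nie14}.
Let $\sigma$ be a $1$-form on $M_+$ with $\rmd\sigma=\omega$ on $TN$. Let
$\kappa(s)$ equal $0$ for $s\leq s_0$ and $1$ for $s\geq2s_0$, with
$|\kappa'|\leq2/s_0$. Replace $\Omega$ by $\Omega-\rmd(\kappa\sigma)$. For
large $s_0$ the new form tames $J$ on $\{s\geq s_0\}$. Indeed, write
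$v=v'+v''$ with $v''\in\xi_+$ and $v'$ in the span of $\partial_s$ and the
Reeb field. On $(v,Jv)$ the form $\rmd(s\alpha)$ gives $|v'|^2+s|v''|^2$, and
the other terms are $O(|v||v''|+|v|^2/s_0)$.

Extend $J$ from $\{s\geq s_0\}$ to a tame structure on $\hW$ that is
cylindrical on the negative end, and give $\hW$ the associated metric. Put
$\rho=s-2s_0$ on the positive end, and \emph{place $N$ in $\{\rho=0\}$}. Then
$N^*$ is totally real, the function $\rme^\rho$ is strictly plurisubharmonic
on $\{\rho\geq-1\}$, and
\begin{equation}
\label{eq:exact}
\Omega|_{TN}=2s_0\,\rmd\alpha|_{TN}\,.
\end{equation}
Near $B\cup\partial N$ the function
\[
h=\rho-\Psi+\rmi t
\]
and the projection to $V$ give holomorphic coordinates in $\C\times V$, as one
checks directly, cf.\ \cite[Proposition 5]{nie06}. Note that $h$ is real on
$N$, and that $\operatorname{Re}h\leq0$ on $\{\rho\leq0\}$.


\section{Holomorphic discs}

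The estimates in this section concern maps that are holomorphic only near the
ends of $\hW$. They will therefore apply to the perturbed equation. We say
that $u$ is {\bf holomorphic over} a set if
$\DB u=\frac12(\rmd u+J\circ\rmd u\circ\rmi)$ vanishes on its preimage. We use
the monotonicity lemma \cite[Proposition 4.3.1]{sik94}: a non-constant compact
holomorphic curve through the centre of a small ball of radius $r$, with
boundary outside the ball, has area at least $cr^2$ in it.

\subsection{The maximum principle and the energy}

A {\bf sphere} is a $W^{1,4}$-map $S^2=\C\cup\{\infty\}\to\hW$. A {\bf disc}
is a $W^{1,4}$-map $u\colon(\D,\partial\D)\to(\hW,N^*)$ of the closed unit
disc such that $\vartheta\circ u|_{\partial\D}$ has degree one and
\begin{equation}
\label{eq:three}
u(1)\in\gamma\,,\qquad\vartheta(u(\rmi))=\rmi\,,\qquad\vartheta(u(-1))=-1\,.
\end{equation}
Write $E(u)=\frac12\int|\rmd u|^2$. The conditions \eqref{eq:three} have
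codimension $n+1$. So the linearised Cauchy--Riemann operator has index
$\mu(u)-1$ at a disc of Maslov index $\mu(u)$. At a sphere it has index
$2n+2c_1(u)$.

\begin{lem}
\label{lem:max}
Let $u$ be holomorphic over $\{\rho>-\delta\}$, where $0<\delta\leq1$. If $u$
is a non-constant sphere, it avoids this set. If $u$ is a disc, it avoids
$\{\rho>0\}$, and $\vartheta\circ u|_{\partial\D}$ is an
orientation-preserving diffeomorphism.
\end{lem}

\begin{proof}
By the strong maximum principle, $\rme^{\rho\circ u}$ has no interior maximum
with $\rho>-\delta$ unless $u$ is constant. For a disc, Hopf's lemma then
gives $\alpha(\partial_\theta u)=\partial_r(\rho\circ u)>0$ on $\partial\D$.
Now use \eqref{eq:g}.
\end{proof}

Suppose that such a disc is null-homotopic as a map into $(\hW,N)$. Then
\eqref{eq:exact}, \eqref{eq:g} and the lemma give
\[
\int_\D u^*\Omega=2s_0\int_{\partial\D}u^*\alpha\leq E_0:=4\pi s_0\sup g\,.
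\]
Since $J$ is tame, there is a constant $C_1$ with
$E(u)\leq C_1\big(\int u^*\Omega+\|\DB u\|_{L^2}^2\big)$ for all maps avoiding
$\{\rho>0\}$. We fix
\[
E:=C_1(E_0+1)+1\,.
\]
Thus for discs as above,
\begin{equation}
\label{eq:energy}
\|\DB u\|_{L^2}\leq1\quad\Longrightarrow\quad E(u)\leq E-1\,.
\end{equation}

\subsection{Bishop discs}

For small $\eta>0$ the sets $U_\eta=\{\rho\leq0,\ |h|<\eta\}$ are relatively
compact in the model and in $\{\rho>-1\}$. They consist of a part near $B$ and
a part near $\partial N$, and $\vartheta$ extends continuously over the
latter. Fix $\eta$ such that this holds for $U_{2\eta}$.

In the coordinates $\C\times\C\times T^*B$ consider the holomorphic maps
\[
u_{\varepsilon,b}(z)=(-\varepsilon^2,\,2\varepsilon z,\,b)\,,
\qquad 0<\varepsilon^2<2\eta\,,\quad b\in B\,.
\]
Those with $u_{\varepsilon,b}(1)\in\gamma$ are the {\bf Bishop discs}. They
are null-homotopic in $(\hW,N)$. The linearised boundary value problem at
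$u_{\varepsilon,b}$ is triangular with diagonal entries of Maslov indices
$0,2,0,\ldots,0$. Hence $\mu=2$ and the operator is onto, cf.\
\cite[Propositions 8 and 9]{nie06}. It stays onto under the constraints
\eqref{eq:three}. Indeed, $(\varepsilon,b)\mapsto u_{\varepsilon,b}(1)$ is a
local diffeomorphism to the page, and M\"obius transformations move the three
values of $\vartheta$ independently.

The next argument is adapted from \cite[Proposition 7]{nie06} and
\cite[Lemma 4.7]{mnw13}.

\begin{lem}
\label{lem:trap}
Let $\eta'\in\{\eta,2\eta\}$, and let $u$ be a disc that avoids $\{\rho>0\}$
and is holomorphic over $U_{\eta'}$. If $u$ meets $U_{\eta'}$, then it is a
Bishop disc contained in $U_{\eta'}$.
\end{lem}

\begin{proof}
Let $D'$ be a component of $u^{-1}(U_{\eta'})$. The function
$h\circ u\colon D'\to\{|\zeta|<\eta'\}$ is proper, holomorphic, and real on
$D'\cap\partial\D$. If it were non-constant, its image would be open and
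closed in each of the half-discs $\{\pm\operatorname{Im}\zeta>0\}$ and would
meet one of them. This contradicts $\operatorname{Re}h\leq0$. So $h\circ u$ is
constant, and $D'=\D$ by properness.

As $\vartheta\circ u|_{\partial\D}$ has degree one, $u$ lies in the part near
$B$. Its $T^*B$-component has boundary on the zero section, so it is constant
by Stokes' theorem. The remaining component maps $\partial\D$ with degree one
to a circle about $0$. By \eqref{eq:three} it is $z\mapsto2\varepsilon z$.
\end{proof}

\subsection{No bubbling near the boundary}

We use the Courant--Lebesgue argument and the three-point condition in the
same way as in Plateau's problem \cite{cou50}.

\begin{lem}
\label{lem:bdry}
Fix $\delta\in(0,1]$ and a compact set $N_0\subset N^*$. Consider all smooth
discs $u$ with $E(u)\leq E$ and $u(\partial\D)\subset N_0$ that are
holomorphic over $\{\rho>-\delta\}$. There is $r<1$ such that these discs map
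$\{r\leq|z|\leq1\}$ into $\{\rho>-\delta\}$ and are uniformly
$C^\infty$-bounded there.
\end{lem}

\begin{proof}
Let $\varepsilon>0$ be small. For $z_0\in\partial\D$ put
$\Delta_t=\D\cap\{|z-z_0|\leq t\}$, and let $L(t)$ be the length of the image
of the inner arc of $\partial\Delta_t$. The Cauchy--Schwarz inequality gives
$\int L(t)^2\,\rmd t/t\leq2\pi E$. So $L(t)\leq\varepsilon$ for some
$t\in[t_0,\frac12]$, where $t_0>0$ depends only on $\varepsilon$ and $E$.

The arc $\Delta_t\cap\partial\D$ contains at most one of $1,\rmi,-1$. By Lemma
\ref{lem:max} and \eqref{eq:three}, its image under $\vartheta\circ u$ is an
arc of length at most $3\pi/2$. The end points of this image are
$O(\varepsilon)$ apart, so its length is $O(\varepsilon)$.

Let $\kappa(\rho)$ be non-decreasing, zero for $\rho\leq-\delta$, and equal to
$\rme^\rho$ for $\rho\geq-\delta/2$. Then $u^*\rmd(\kappa\alpha)\geq0$. By
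Stokes' theorem and \eqref{eq:g}, the integral of this form over $\Delta_t$ is
$O(\varepsilon)$. Hence the part of $u|_{\Delta_t}$ in $\{\rho\geq-\delta/2\}$
has energy $O(\varepsilon)$. Since $\rho\geq-O(\varepsilon)$ on
$u(\partial\Delta_t)$, monotonicity shows that $u(\Delta_t)$ does not reach
the level $\rho=-\delta/4$ once $\varepsilon$ is small enough.

So $u$ is holomorphic on $\Delta_{t_0}$ with energy $O(\varepsilon)$. The mean
value inequality \cite[Lemma 4.3.1]{ms04} bounds $\rmd u$ on
$\Delta_{t_0/2}$, and elliptic regularity bounds the higher derivatives on a
smaller half-disc.
\end{proof}

\subsection{No escape into the negative end}

Here we use the absence of Reeb links. The contact form may be degenerate.

\begin{lem}
\label{lem:end}
There is a compact subset of $\hW$ that contains all smooth discs and
non-constant smooth spheres of energy at most $E$ that are holomorphic over
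the negative end and over some set $\{\rho>-\delta\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:max} only the negative end matters. Suppose that such a map
$u$ reaches below the level $-R-1$. It also leaves the end, where $\Omega$ is
exact. For a regular level $s<0$ let $\Sigma_s$ be the preimage of
$(-\infty,s]\times M_-$, and let $\Gamma_s$ be the projection of
$u|_{\partial\Sigma_s}$ to $M_-$. This is a null-homologous collection of
loops on which $\alpha_-$ is positive. Its action
\[
a(s)=\int_{\Gamma_s}\alpha_-=\int_{\Sigma_s}u^*\rmd\alpha_-
\]
is non-decreasing, and $\rme^sa(s)=\int_{\Sigma_s}u^*\Omega\leq E$. Hence
$a\leq E$. In the $s$-invariant metric, the area of $u$ between the levels
$s-1$ and $s$ is $\int u^*(\rmd s\wedge\alpha_-+\rmd\alpha_-)\leq2a(s)$. So by
monotonicity $a(s)\geq c>0$ for $-R\leq s<0$, with $c$ independent of $u$ and
$R$.

Let $\ell(s)$ be the $\xi$-length of $\Gamma_s$, that is, the integral of the
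norm of the $\xi_-$-component of its velocity. By the coarea formula and the
Cauchy--Schwarz inequality,
\[
\int_{-R}^0\ell(s)\,\rmd s\leq
\Big(\int u^*\rmd\alpha_-\Big)^{1/2}
\Big(\int u^*(\rmd s\wedge\alpha_-)\Big)^{1/2}\leq E\sqrt R\,,
\]
where we integrate between the levels $-R$ and $0$. If the lemma fails, we
thus obtain null-homologous collections $\Gamma^\nu$ with action in $[c,E]$
and $\xi$-length $\ell_\nu\to0$.

There is $L_0>0$ such that each loop of length $L\leq L_0$ is contractible and
has action at most $L/2$. Length is at most action plus $\xi$-length, so the
action of such a short loop is at most its $\xi$-length. Delete the short
loops. For large $\nu$ there remains a non-empty null-homologous collection of
boundedly many loops, each with action in $[L_0/2,E]$. Parametrised by action,
they solve the Reeb equation up to an error of $L^1$-norm at most $\ell_\nu$.
By Gronwall's inequality a subsequence converges uniformly to a
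null-homologous Reeb link. This contradicts our assumption.
\end{proof}

\subsection{The unperturbed region}

Our perturbation will vanish over the closed set
\[
Z=\big((-\infty,0]\times M_-\big)\cup\{\rho\geq-\delta\}\cup\overline{U_\eta}\,,
\]
where $\delta$ is fixed by the next lemma. The complement of $Z$ is relatively
compact, and $N$ and $U_\eta$ lie in the interior of $Z$.

\begin{lem}
\label{lem:Z}
For small $\delta>0$, all holomorphic spheres in $Z$ are constant, and all
holomorphic discs in $Z$ of energy at most $E$ are Bishop discs.
\end{lem}

\begin{proof}
For spheres use Lemma \ref{lem:max} and the exactness of the negative end. A
holomorphic disc in $Z$ that is not a Bishop disc avoids $U_{2\eta}$ by Lemma
\ref{lem:trap}. So it lies in $\{-\delta\leq\rho\leq0\}$, with boundary in the
compact set $N\setminus U_{2\eta}$. Suppose that such discs exist for a
sequence $\delta\to0$. Lemma \ref{lem:bdry}, applied to the collar
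$\{\rho>-1\}$, gives a holomorphic limit on an annulus around $\partial\D$. It
is non-constant and lies in $\{\rho=0\}$. This is impossible, as $\rme^\rho$
is strictly plurisubharmonic.
\end{proof}


\section{Frames}

\subsection{Fitting a template}

Choose a smooth function $\psi\geq0$ on $\hW$ with zero set $Z$, and an
embedding $e$ of $\hW$ into a Euclidean space. The map
$\iota=(\psi,\psi e)\colon\hW\to\R^K$ vanishes on $Z$ and embeds the
complement. For a disc or sphere $u$ put
\[
\bar u=\iota\circ u\colon\C\longrightarrow\R^K\,,
\]
extended by zero outside $\D$ in the case of a disc. This function is
continuous on $S^2$, and $\|\nabla\bar u\|_{L^2}^2\leq CE(u)$. It belongs to
the set $\FF$ of measurable functions $\C\to\R^K$ bounded by $\max|\iota|$.

Let $G$ be the group of maps $A(w)=a+\lambda w$ with
$(a,\lambda)\in\C\times\C^*$. If a sequence in $G$ leaves every compact set,
then a subsequence converges to a constant map into $S^2$, smoothly away from
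at most one point.

A {\bf template} is a smooth map $f\colon\C\to\R^K$ with $\rmd f(0)$
injective. Fix a smooth function $\beta$ on $\C$ that is positive on $\Int\D$
and zero elsewhere. For $\phi\in\FF$ and $A\in G$ define
\begin{align*}
Q_f(\phi,A)&=\int_\C\beta(w)\,\big|\phi(Aw)-f(w)\big|^2\,\rmd^2w\\
&=|\lambda|^{-2}\int_\C\beta(A^{-1}z)\,\big|\phi(z)-f(A^{-1}z)\big|^2\,\rmd^2z\,.
\end{align*}
In the second expression $A$ acts only on the smooth functions $\beta$ and
$f$. Hence $Q_f$ is smooth in $(\phi,A)\in L^2_{\mathrm{loc}}\times G$. Moreover,
$Q_f(\phi\circ T,A)=Q_f(\phi,TA)$ for all $T\in G$.

\begin{lem}
\label{lem:fit}
There are $\varepsilon_f,c>0$ and a convex neighbourhood $\mathcal V_0$ of
$\id$, in the coordinates $(a,\lambda)$, such that
$Q_f(\phi,A)\leq\varepsilon_f$ implies:
\begin{enumerate}
\item[(a)] $T\mapsto Q_f(\phi,AT)$ has positive definite Hessian on
$\mathcal V_0$;
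\item[(b)] $\phi\circ A$ has $L^1(\D)$-distance at least $c$ from every
constant.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $A=\id$. As $\FF$ is bounded, $Q_f(\phi,\id)\to0$ implies
$\phi\to f$ in $L^2(\D)$. This gives (b). It also shows that the Hessian at
$T=\id$ converges to that of $Q_f(f,\cdot)$. The latter is the form
$X\mapsto2\int\beta\,|\rmd f(X)|^2$ on affine vector fields $X$, which is
positive definite because $\rmd f$ is injective near $0$. The third
derivatives in $T$ are bounded near $\id$, uniformly in $\phi\in\FF$. This
gives (a).
\end{proof}

Fix a smooth function $\chi_0\colon\R\to[0,1]$ that is positive exactly on
$(-\infty,1)$.

\begin{defn}
An {\bf $f$-frame} of $\phi$ is a critical point $A\in G$ of $Q_f(\phi,\cdot)$
with $Q_f(\phi,A)\leq\varepsilon_f$. Its {\bf weight} is
$\chi(A)=\chi_0\big(Q_f(\phi,A)/\varepsilon_f\big)$. The frame is {\bf active}
if $\chi(A)>0$. The frames of a disc or sphere $u$ are those of $\bar u$.
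\end{defn}

\begin{lem}
\label{lem:frames}
Frames for a fixed template $f$ have the following properties.
\begin{enumerate}
\item $A$ is a frame of $\phi$ if and only if $T^{-1}A$ is a frame of
$\phi\circ T$, and the weights agree.
\item A disc or sphere $u$ has at most $C_fE(u)$ frames.
\item Let $\phi_\nu\to\phi$ in $L^2_{\mathrm{loc}}$. Every limit in $G$ of
frames of $\phi_\nu$ is a frame of $\phi$, and the weights converge. Termwise
distinct sequences of frames have distinct limits. Every active frame of
$\phi$ is a limit of active frames of the $\phi_\nu$.
\item If $\bar u_\nu\to\bar u$ uniformly, then the frames of $u_\nu$ stay in a
compact subset of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear. By Lemma \ref{lem:fit}(a), frames are non-degenerate critical
points, and distinct frames $A,A'$ satisfy $A^{-1}A'\notin\mathcal V_0$.
Together with the implicit function theorem this gives (3).

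If (4) failed, then along a subsequence $\bar u_\nu\circ A_\nu$ would converge
almost everywhere to a constant, for some frames $A_\nu$. This contradicts
Lemma \ref{lem:fit}(b).

For (2), choose a compact neighbourhood $\mathcal V$ of $\id$ with
$\mathcal V\mathcal V^{-1}\subset\mathcal V_0$. The sets $A\mathcal V$, with
$A$ a frame, are disjoint and have equal volume for the left-invariant measure
$|\lambda|^{-4}\rmd^2a\,\rmd^2\lambda$. By Lemma \ref{lem:fit}(b) and the
Poincar\'e inequality,
\[
\int_{A(\D)}|\nabla\bar u|\geq c'|\lambda|\,.
\]
If $\mathcal V$ is small, each $A'=(a',\lambda')\in A\mathcal V$ satisfies
$A(\D)\subset A'(2\D)$ and $|\lambda'|\leq2|\lambda|$. So the
Hardy--Littlewood maximal function $\mathrm M$ of $|\nabla\bar u|$ satisfies
$\mathrm M(a')\geq c''/|\lambda'|$. The union of the sets $A\mathcal V$
therefore has volume at most
\[
\int_\C\int_{|\lambda|\geq c''/\mathrm M(a)}
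\frac{\rmd^2\lambda}{|\lambda|^4}\,\rmd^2a
=\frac{\pi}{(c'')^2}\int_\C\mathrm M^2
\leq C\,\|\nabla\bar u\|^2_{L^2}\,.\qedhere
\]
\end{proof}

\subsection{Finitely many templates suffice}

\begin{lem}
\label{lem:templates}
There is a finite set of templates such that every non-constant holomorphic
sphere of energy at most $E$ has an active frame.
\end{lem}

\begin{proof}
After an affine reparametrisation such a sphere $v$ satisfies
$|\rmd v(0)|=1=\max_\C|\rmd v|$. By Lemma \ref{lem:end}, elliptic regularity
and removal of singularities, the set $\KK$ of spheres normalised in this way
is compact in $C^\infty_{\mathrm{loc}}(\C)$.

By Lemma \ref{lem:Z}, each $v\in\KK$ is immersed at some point $a\in\C$ with
$v(a)\notin Z$. Then $f(w)=\bar v(a+w)$ is a template, and $w\mapsto a+w$ is
an active $f$-frame of $v$. By Lemma \ref{lem:frames}(3) all spheres near $v$
in $\KK$ have an active $f$-frame. Finitely many such neighbourhoods cover
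$\KK$.
\end{proof}

Fix such a set. From now on a {\bf frame} is an $f$-frame for one of these
templates, where frames for different templates count as distinct. By Lemma
\ref{lem:frames}(2) there is an integer $m$ such that any collection of discs
and spheres of total energy at most $E$ has at most $m$ frames altogether.


\section{Coloured perturbations}

\subsection{The equation}
\label{subsec:equation}

Choose vector fields $X_1,\ldots,X_L$ on $\hW$ that are smooth multiples of
$\psi$ and span the tangent space outside $Z$. Let $\YY$ be a separable Banach
space of smooth functions $y\colon\C\to\R^L$ vanishing outside $\D$, which
embeds continuously in $C^\infty$ and is dense in $L^4(\D,\R^L)$. Floer's
$C^\varepsilon$-spaces have these properties. For $y\in\YY$ let
$P_y(w,x)\colon\C\to T_x\hW$ be the complex anti-linear map that sends $1$ to
$\sum_ly_l(w)X_l(x)$. Transport it by $A=(a,\lambda)\in G$ to
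\[
P_y^A(z,x)=P_y(A^{-1}z,x)\circ\lambda^{-1}\,.
\]
By conformal invariance, $\|P^A_y(\cdot,u)\|_{L^2}\leq C\|y\|_{C^0}$ for all
$A$ and $u$.

A {\bf configuration} consists of a disc $u_0$, non-constant spheres
$u_1,\ldots,u_k$ with $k\geq0$, and, for each $i\geq1$, a parent $p(i)<i$ and
a point $z_i$. We require $z_i\in\Int\D$ if $p(i)=0$, and $z_i\in\C$
otherwise. The $z_i$ need not be distinct. We also require
\begin{equation}
\label{eq:config}
\sum_{i\geq0}E(u_i)<E\,,\qquad\mu(u_0)+2\sum_{i\geq1}c_1(u_i)=2\,.
\end{equation}
A {\bf colouring} is an \emph{injective} map $\bfc$ from the disjoint union of
the sets of frames of $u_0,\ldots,u_k$ to $\{1,\ldots,m\}$.

Given $\mathbf y=(y_0,\ldots,y_m)\in\YY^{m+1}$, a coloured configuration is a
{\bf solution} if
\begin{align}
\DB u_i&=\sum_{A\text{ frame of }u_i}\chi(A)\,P^A_{y_{\bfc(A)}}(\cdot,u_i)
+\begin{cases}P_{y_0}(\cdot,u_0),&i=0,\\0,&i\geq1,\end{cases}
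\label{eq:cr}\\
u_i(\infty)&=u_{p(i)}(z_i)\qquad\text{for }i\geq1\,.
\label{eq:match}
\end{align}
We take $\mathbf y$ so small that the right-hand side of \eqref{eq:cr} always
has $L^2$-norm at most $1$. Solutions are smooth by elliptic regularity, and
they are holomorphic over $Z$. By Lemma \ref{lem:frames}(1), reparametrising
the spheres by elements of $G$, and moving the frames and the points $z_i$
accordingly, takes solutions to solutions.

Locally the equation is smooth. Indeed, by the implicit function theorem the
frames of a configuration $\mathbf u$ continue, as distinct critical points,
to smooth $G$-valued functions on a $W^{1,4}$-neighbourhood $\OO_{\mathbf u}$.
By Lemma \ref{lem:frames}(3) and (4) we can take $\OO_{\mathbf u}$ so small
that these continuations include all frames of each
$\mathbf v\in\OO_{\mathbf u}$. A continuation that is not a frame of
$\mathbf v$ has $Q_f>\varepsilon_f$, so its weight vanishes near $\mathbf v$.
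Hence each colouring $\bfc$ of $\mathbf u$ turns \eqref{eq:cr} into the zero
set of a smooth section $F_\bfc$ over $\OO_{\mathbf u}$, and:
\begin{equation}
\label{eq:restrict}
\text{near }\mathbf v\in\OO_{\mathbf u}\,,\quad F_\bfc=F_{\bfc'}\,,
\quad\text{where $\bfc'$ is $\bfc$ restricted to the frames of $\mathbf v$.}
\end{equation}

At a solution, the linearisation of $F_\bfc$ on the $i$-th component is
$D_i+K_i$. Here $D_i$ is the real linear Cauchy--Riemann operator obtained by
keeping frames and weights fixed. The operator $K_i$ comes from varying them,
and has finite rank. By \eqref{eq:config}, the system \eqref{eq:cr},
\eqref{eq:match} in the unknowns $(u_i,z_i)$ thus has index
\begin{equation}
\label{eq:index}
\mu(u_0)-1+\sum_{i\geq1}\big(2n+2c_1(u_i)+2-2n\big)=1+2k\,.
\end{equation}

\subsection{Transversality}

\begin{prop}
\label{prop:trans}
For generic small $\mathbf y$, the linearisation of \eqref{eq:cr},
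\eqref{eq:match} is onto at every solution, and all solutions have $k=0$.
\end{prop}

\begin{proof}
We first show that the linearisation is onto if $\mathbf y$ may vary too. Its
image is closed. Let $(\eta_0,\ldots,\eta_k,\zeta_1,\ldots,\zeta_k)$
annihilate the image, where $\eta_i\in L^{4/3}$ is paired with \eqref{eq:cr}
and the covector $\zeta_i$ with \eqref{eq:match}.

For $i\geq1$ let $\Lambda_i$ be the open set of points $z$ with
$u_i(z)\notin Z$ that lie in $A(\Int\D)$ for some active frame $A$ of $u_i$.
The sphere $u_i$ has an active frame: otherwise it would be holomorphic by
\eqref{eq:cr}, contradicting Lemma \ref{lem:templates}. So
$\Lambda_i\neq\emptyset$ by Lemma \ref{lem:fit}(b).

Since the colouring is injective, varying $y_{\bfc(A)}$ changes only the term
belonging to $A$. This shows that $\eta_i=0$ on $\Lambda_i$. The sections in
the image of $K_i$ vanish outside $\Lambda_i$, because for an inactive frame
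both the weight and its derivative are zero. So $\eta_i$ annihilates the image
of $K_i$. Testing with sections supported away from $\infty$ and the
attaching points, we find $D_i^*\eta_i=0$ away from these points. By unique
continuation, $\eta_i=0$. Testing with sections of $u_i^*T\hW$ supported near
$\infty$ then gives $\zeta_i=0$.

It remains to treat $\eta_0$. If $u_0$ leaves $Z$, then varying $y_0$ gives
$\eta_0=0$ on $u_0^{-1}(\hW\setminus Z)$, and we conclude as before. If $u_0$
lies in $Z$, it is a Bishop disc by Lemma \ref{lem:Z}. The perturbation
vanishes to first order along it, because $\psi$ does. So $D_0+K_0$ is the
unperturbed operator, which is onto, and again $\eta_0=0$.

For each choice of $k$ and of the parents, countably many neighbourhoods
$\OO_{\mathbf u}$ cover the space of configurations, and each has finitely
many colourings. Apply the Sard--Smale theorem to each of the resulting
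systems, using \eqref{eq:restrict}. To make \eqref{eq:match} sufficiently
differentiable in $z_i$, do this in $W^{2k+3,4}$; by elliptic regularity
neither the solutions nor the cokernels change. This proves the first claim.

Near a solution, the solutions of the local system now form a manifold of
dimension $1+2k$ by \eqref{eq:index}. This manifold contains a piece of the
$G^k$-orbit of the solution. The orbit is immersed, since the spheres are
smooth and non-constant. So $4k\leq1+2k$, that is, $k=0$.
\end{proof}

Fix such a $\mathbf y$.

\subsection{Compactness}

Let $\XX$ be the Banach manifold of discs of energy less than $E$ that are
homotopic, as maps into $(\hW,N^*)$, to the Bishop discs near $\gamma(0)$. Let
$\Sol\subset\XX$ be the set of discs that are solutions for some colouring.
Define
\[
\tau\colon\XX\longrightarrow(0,1)\,,\qquad u(1)=\gamma(\tau(u))\,.
\]

We use Gromov compactness in the interior of the disc, in the following form;
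see \cite[Theorem 1.1]{is99} and, for the rescalings,
\cite[Sections 4.6--4.7]{ms04}. Let $\tilde u_\nu$ be $J_\nu$-holomorphic maps
on $\D$, where $J_\nu$ converges in $C^\infty$. Assume that they take values
in a compact set, have bounded energy, and converge smoothly near
$\partial\D$. Then a subsequence converges to a tree of holomorphic maps
$\tilde u_0,\ldots,\tilde u_k$, defined on $\D$ for $i=0$ and on $S^2$
otherwise, that satisfies \eqref{eq:match}. More precisely:
\begin{itemize}
\item There are $T_{i,\nu}\in G$ with $T_{0,\nu}=\id$ such that
$\tilde u_\nu\circ T_{i,\nu}\to\tilde u_i$ smoothly away from a finite set.
For $i\neq i'$ the sequence $T_{i,\nu}^{-1}T_{i',\nu}$ leaves every compact
set.
\item The convergence is uniform after a suitable identification of the
domains that collapses circles to the nodes. It is smooth on $\D$ if all the
spheres are constant.
\end{itemize}

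\begin{prop}
\label{prop:compact}
For each $t_*>0$ the set $\Sol\cap\{\tau\geq t_*\}$ is compact.
\end{prop}

\begin{proof}
Let $u_\nu$ be a sequence in this set, with colourings. We pass to
subsequences freely. By \eqref{eq:energy} we have $E(u_\nu)\leq E-1$, and by
Lemma \ref{lem:end} the images lie in a compact set. By Lemma \ref{lem:trap},
each $u_\nu$ avoids $U_\eta$ or is a Bishop disc with $\tau\geq t_*$. So the
boundaries lie in a compact subset of $N^*$. By Lemma \ref{lem:bdry} the
$u_\nu$ converge smoothly on an annulus $\{r\leq|z|\leq1\}$, on which
$\bar u_\nu=0$.

\emph{Step 1: the graph.} We may assume that the set of colours in use is
independent of $\nu$. Let $A_{j,\nu}$ be the frame of colour $j$. We may
assume that its template is independent of $\nu$ and that its weight
$\chi_{j,\nu}$ converges to some $\chi_j$. Put $A_{0,\nu}=\id$ and
$\chi_{0,\nu}=1$. Equation \eqref{eq:cr} says that
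\[
\tilde u_\nu=\big(u_\nu,(A_{j,\nu}^{-1})_j\big)\colon
\D\longrightarrow\hW\times\prod_jS^2
\]
is holomorphic for the almost complex structure given at $(x,(w_j)_j)$ by
\[
J_\nu\big(\dot x,(\dot w_j)_j\big)=
\Big(J\dot x-2J\sum_j\chi_{j,\nu}P_{y_j}(w_j,x)\dot w_j\,,\
(\rmi\dot w_j)_j\Big)\,.
\]
These structures converge smoothly. The maps $A_{j,\nu}^{-1}$ are injective,
so the energies are bounded. By Lemma \ref{lem:fit}(b), each disc
$A_{j,\nu}(\D)$ meets $\{|z|\leq r\}$. Hence the derivative of
$A_{j,\nu}^{-1}\colon\D\to S^2$ is uniformly bounded near $\partial\D$. So
Gromov compactness applies. Let $v_i$ be the $\hW$-component of the limit map
$\tilde u_i$.

\emph{Step 2: the $v_i$ solve \eqref{eq:cr}.} We may assume that each sequence
$T_{i,\nu}^{-1}A_{j,\nu}$ converges in $G$ or leaves every compact set. In the
first case we say that the colour $j$ belongs to $v_i$. A colour belongs to at
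most one $v_i$, and the colour $0$ belongs to $v_0$.

The functions $\bar u_\nu\circ T_{i,\nu}$ are bounded and converge almost
everywhere to $\bar v_i$, hence in $L^2_{\mathrm{loc}}$. By Lemma
\ref{lem:frames}(1) and (3), the colours $j\geq1$ belonging to $v_i$ give
distinct frames of $v_i$, of weights $\chi_j$, and these include all active
frames. If $j$ does not belong to $v_i$, then $A_{j,\nu}^{-1}T_{i,\nu}$ tends
to a constant away from at most one point. So its term in the rescaled
equation tends to zero there.

The total energy of the $v_i$ is at most $E-1$, so we can give unused colours
to the remaining frames, which have weight zero. For this colouring, the $v_i$
solve \eqref{eq:cr}.

\emph{Step 3: there are no bubbles.} Delete the constant spheres among the
$v_i$, and attach each remaining sphere to its nearest remaining ancestor.
This preserves \eqref{eq:match}. The total Maslov index is $2$, by uniform
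convergence. So we have a solution, and Proposition \ref{prop:trans} shows
that all $v_i$ with $i\geq1$ were constant.

Therefore $u_\nu\to v_0$ uniformly. By Lemma \ref{lem:frames}(4), all
$A_{j,\nu}$ converge in $G$. So the $S^2$-components of the spheres
$\tilde u_i$ are constant as well, and $u_\nu\to v_0$ smoothly. Thus
$v_0\in\Sol\cap\{\tau\geq t_*\}$.
\end{proof}

\subsection{Averaging over the colourings}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} part (ii)}]
We begin with orientations. Consider a loop in $\XX$. By
\cite[Theorem 1.1]{geo13}, the first Stiefel--Whitney class of the determinant
line of the Cauchy--Riemann operator takes on this loop the value
\[
\big(\langle w_1(TN^*),u|_{\partial\D}\rangle+1\big)\,
\langle w_1(TN^*),\Gamma\rangle+\langle w_2(TN^*),\mathbb T\rangle\,.
\]
Here $\Gamma$ is the loop traced by $u(1)$, and $\mathbb T$ is the torus traced
by the boundary circles. The first term vanishes because $\Gamma$ lies in the
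arc $\gamma$. The second vanishes by (ii), because $\mathbb T$ bounds the
solid torus traced by the discs. The constraints \eqref{eq:three} have trivial
normal bundles. So the determinant line over $\XX$ is orientable, and we fix
an orientation.

For $u\in\Sol$ and a colouring $\bfc$ of $u$, the zero set $\Sol_\bfc$ of
$F_\bfc$ is a $1$-dimensional submanifold without boundary, by Proposition
\ref{prop:trans}. It is a closed subset of $\OO_u$ and lies in $\Sol$. It is
oriented, since the linearisation of $F_\bfc$ is a compact perturbation of the
Cauchy--Riemann operator.

Call a smooth function or $1$-form on $\XX$ {\bf admissible} if its support
meets $\Sol$ in a compact set. For an admissible $1$-form $\theta$ supported
in $\OO_u$ put
\[
I(\theta)=\frac1{\#\{\text{colourings of }u\}}\sum_\bfc\int_{\Sol_\bfc}\theta\,.
\]
This does not depend on $u$. To see this, note that the fourth power of the
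$W^{1,4}$-norm is smooth, so smooth partitions of unity exist near compact
subsets of $\XX$. We may therefore assume that $\theta$ is supported in a
small neighbourhood of a point $v\in\Sol\cap\OO_u$. Every colouring of $v$ is
the restriction of the same number of colourings of $u$. So by
\eqref{eq:restrict} the averages formed at $u$ and at $v$ agree.

By partitions of unity, $I$ extends to a linear functional on all admissible
$1$-forms. Moreover,
\[
I(\rmd H)=0\quad\text{for every admissible function }H\,.
\]
Indeed, we may assume that $H$ is supported in some $\OO_u$. Then $H$ has
compact support on each $\Sol_\bfc$, and Stokes' theorem applies.

Choose $t_*>0$ with $\gamma\big([0,3t_*]\big)\subset U_\eta$. By Lemma
\ref{lem:trap}, the set $\Sol\cap\{\tau<3t_*\}$ is the arc of Bishop discs,
and $\tau$ maps it diffeomorphically onto $(0,3t_*)$. These discs lie in the
interior of $Z$, so they have no frames and just one colouring, the empty one.

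Let $H=H_0\circ\tau$, where $H_0=0$ on $(0,t_*]$ and $H_0=1$ on $[2t_*,1)$.
Then $H$ is admissible by Proposition \ref{prop:compact}, and the support of
$\rmd H$ meets $\Sol$ only in the Bishop arc. Hence
\[
0=I(\rmd H)=\pm\int_0^{3t_*}H_0'(t)\,\rmd t=\pm1\,.
\]
This contradiction proves the theorem.
\end{proof}

\subsection{The semi-positive case}
\label{subsec:semipos}

Here frames and orientations are unnecessary, and the argument reduces to the
known one, cf.\ \cite[Theorem 4.4]{mnw13} and \cite[Chapter 6]{ms04}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} part (i)}]
Use no templates, so that only $y_0$ appears in \eqref{eq:cr}. Let $J$ also
vary slightly outside $Z$; the constant $C_1$ can be chosen to allow for this.
Consider configurations of any total Maslov index whose spheres are simple and
have distinct images. Each sphere has an injective point outside $Z$ and off
the other spheres.

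The proof of Proposition \ref{prop:trans} applies to these configurations with
one change. If $u_0$ leaves $Z$, first vary $y_0$ to get $\eta_0=0$. Then vary
$J$ near the injective points to get $\eta_i=0$ for $i\geq1$. So for generic
$(J,y_0)$ there is no such solution with $k\geq1$ and total Maslov index at
most $2$. Generically all simple spheres are regular too, so they have
$c_1\geq3-n$. Semi-positivity then gives $c_1\geq0$.

Suppose that a non-constant sphere appears in Step 3 of the proof of
Proposition \ref{prop:compact}. Replace the spheres by the underlying simple
ones, and keep one for each image. This does not increase the total Maslov
index. Order them so that each meets the disc or an earlier sphere, and
parametrise each so that it does so at $\infty$. If that point is the point
$\infty$ of the earlier sphere, attach it to the parent of that sphere
instead. The result is a solution of the kind just excluded.

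So Proposition \ref{prop:compact} holds. For small $t_*$ the set
$\Sol\cap\{\tau\geq t_*\}$ is then a compact $1$-manifold with exactly one
boundary point, which is impossible.
\end{proof}


\end{document}
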